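\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}_s}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity for a fractional Monge--Amp\`ere obstacle problem]{Optimal regularity and singular points in the obstacle problem for a fractional Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

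\begin{abstract}
We prove that the obstacle problem for the Caffarelli--Charro operator is uniformly elliptic in the whole space and that, in the plane, its solution has the optimal $C^{1,s}$ regularity. In every dimension, we classify the free boundary points up to quadratic order, show that the singular set is rectifiable, and obtain the optimal growth at all free boundary points outside a set of codimension three.
\end{abstract}

\maketitle

\section{Introduction}

Solutions to obstacle problems for linear stable operators of order $2s$ are of class $C^{1,s}$. This is due to Caffarelli--Salsa--Silvestre \cite{CSS} for the fractional Laplacian, and to Figalli--Ros-Oton--Serra \cite{FRS}, after Caffarelli--Ros-Oton--Serra \cite{CRS}, for uniformly elliptic homogeneous kernels. Less is known for fully nonlinear operators. Even without an obstacle, the Evans--Krylov estimate \cite{CS11,Serra} is of order $2s+\gamma$ with $\gamma$ small, and Ros-Oton--Torres-Latorre--Weidner \cite{RTW} point out that any further regularity is an open problem. For the limits of such regularity in the second order case, see Fern\'andez-Real \cite{FR}.

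We consider the problem introduced by Jhaveri and Stinga \cite{JS}:
\begin{equation}\label{eq:op}
\begin{cases}
\D u\geq u-\phi,\quad u\leq\psi&\hbox{in}~\R^n\\
\D u=u-\phi&\hbox{in}~\{u<\psi\}\\
(u-\phi)(x)\to0&\hbox{as}~|x|\to\infty.
\end{cases}
\end{equation}
Here $n\geq2$, $s\in(1/2,1)$, and $\D$ is the fractional Monge--Amp\`ere operator of Caffarelli and Charro \cite{CC},
\begin{equation}\label{eq:D}
\D u(x)=\inf_{A\in\M}L_Au(x),\qquad L_Au(x)=\frac{c_{n,s}}{2}\int_{\R^n}\frac{u(x+Ay)+u(x-Ay)-2u(x)}{|y|^{n+2s}}\,dy,
\end{equation}
where $\M$ is the set of positive definite symmetric matrices of determinant one and $L_{\Id}=-(-\Delta)^s$.

Our hypotheses are those of \cite{JS}. The function $\phi\in C^{2,\sigma}(\R^n)$ is strictly convex, $\phi(0)=|\nabla\phi(0)|=0$, and there are a cone $\Gamma$ and $\epsilon>0$ with $D^j(\phi-\Gamma)=O(|x|^{-j-\epsilon})$ at infinity for $j=0,1,2$. We write $\bar u$ for the solution without obstacle, constructed in \cite{CC}. The obstacle $\psi>\phi$ has bounded derivatives of orders one to three, and $\mathcal K=\{\psi\le\bar u\}$ is compact. Throughout,
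\[
v=\psi-u,\qquad\Omega=\{v>0\},\qquad d(x)=\dist(x,\{v=0\}),\qquad\jb x=(1+|x|^2)^{1/2}.
\]

It is proved in \cite{JS} that \eqref{eq:op} has a unique classical solution $u$, which is $C^{1,\tau}$ in each ball for a small $\tau$ depending on the ball. As in \cite[Theorem 1.3]{CRS}, three things may happen at a free boundary point $x_0$. It may be regular, with $v\sim cd^{1+s}$. The contact set may have positive lower density while $v=o(|x-x_0|^{1+s+\alpha})$. Or the lower density may vanish, and then one only knows that $v=o(|x-x_0|^{\min\{2s+\gamma,1+s+\alpha\}})$. The exponents $\alpha$ and $\gamma$ are small.

The ellipticity constants in \cite{CC,JS} degenerate at infinity, because $u-\phi\to0$. We first show that the equation itself does not.

\begin{thm}\label{thm:ell}
There exist $c,C,\lambda>0$ and $\gamma\in(0,2-2s)$ such that
\[
c\jb x^{1-2s}\le (u-\phi)(x)\le C\jb x^{1-2s}\quad\hbox{in}~\R^n,\qquad[\nabla u]_{C^{2s-1+\gamma}(\R^n)}\le C,
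\]
and, for all $x\in\R^n$, every matrix attaining the infimum in $\D u(x)$ satisfies $A\geq\lambda\Id$.
\end{thm}

To go beyond the Evans--Krylov exponent, we prove a Liouville theorem for Bellman equations in the plane, with no restriction on the number of operators or on the ellipticity ratio. We write $L_Kf(x)=\frac12\int(f(x+y)+f(x-y)-2f(x))K(y)\,dy$.

\begin{thm}\label{thm:liou}
For every $\Lambda\geq1$ there is $\alpha=\alpha(s,\Lambda)\in(0,1-s)$ with the following property. Let $w\in C^{1,2s-1+\gamma}_{\rm loc}(\R^2)$, $\gamma>0$, be convex, with $|w(x)|\le C\jb x^{1+s+\alpha}$. Suppose that for each $x\in\R^2$ there is an even kernel $K_x$, homogeneous of degree $-2-2s$, with $\Lambda^{-1}\le K_x\le\Lambda$ on the unit circle and
\begin{equation}\label{eq:bell}
L_{K_x}[w(\cdot+h)-w](x)\le0\quad\hbox{for all}~h\in\R^2.
\end{equation}
Then $w$ is affine.
\end{thm}

The proof doubles the variables, in the tradition of Ishii--Lions \cite{IL} and Barles--Chasseigne--Imbert \cite{BCI}. The new point is that in the plane any two homogeneous kernels can be coupled so that the difference of the two points stays on a fixed line. Convexity then allows us to use the one-dimensional barrier $t_+^s$. This leads to optimal regularity.

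\begin{thm}\label{thm:opt}
Let $u$ be the solution to \eqref{eq:op}.
\begin{enumerate}[(1)]
\item If $n=2$, then $[\nabla u]_{C^s(\R^2)}<\infty$.
\item For any $n$, $u$ is $C^{1,s}$ near every point at which only one matrix attains the infimum in \eqref{eq:D}. All points outside some ball have this property. All points of $\R^n$ have it if $\mathcal K\subset B_{R_0}$ and $\psi\geq\bar u-\vep_0$, where $\vep_0>0$ depends only on $n,s,\phi,R_0$ and the semiconcavity constant $\SC(\psi)$.
\end{enumerate}
\end{thm}

The exponent $s$ cannot be increased, see Remark \ref{rem:sharp}. We also prove that $\bar u$ is convex, and hence $C^{1,1}$.

Our last result holds in every dimension, with no additional hypothesis. For $x_0\in\partial\Omega$, let $T(x_0)$ be the linear span of all limits of $(y_j-x_0)/|y_j-x_0|$, where $y_j\ne x_0$ are contact points tending to $x_0$. Thus $T(x_0)$ is the smallest subspace to which the contact set is tangent at $x_0$.

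\begin{thm}\label{thm:fb}
Each $x_0\in\partial\Omega$ is of exactly one of the following types.
\begin{enumerate}[(1)]
\item \emph{Regular:} near $x_0$, $\Omega$ is a $C^{1,\tau}$ epigraph for some $\tau>0$, and $cd^{1+s}\le v\le Cd^{1+s}$.
\item \emph{Singular:} $\liminf_{r\searrow0}r^{-2}\sup_{B_r(x_0)}v>0$ and $\dim T(x_0)\le n-1$.
\item \emph{Flat:} $v(x)=o(|x-x_0|^2)$.
\end{enumerate}
Moreover, there is $\alpha=\alpha(n,s,\lambda)\in(0,1-s)$ such that the following hold.
\begin{enumerate}[(a)]
\item The set $\Sigma_j$ of singular points with $\dim T(x_0)\le j$ is covered by countably many $j$-dimensional Lipschitz graphs.
\item Let $x_0$ be singular. If $\dim T(x_0)\geq n-2$, then $v=O(|x-x_0|^{1+s+\alpha})$. If $\dim T(x_0)=n-1$, then $v=O(|x-x_0|^{\beta})$ for every $\beta<2$.
\item If $D^2\psi(x_0)>\SC(\phi)\Id$, then $x_0$ is not flat.
\end{enumerate}
\end{thm}

This improves both nonregular alternatives of \cite[Theorem 1.4]{JS}. At a nonregular point where the contact set has positive \emph{upper} density, $v=o(|x-x_0|^2)$. At every nonregular point outside $\Sigma_{n-3}$, whatever the density, $v=O(|x-x_0|^{1+s+\alpha})$, as in the linear theory. The set $\Sigma_{n-3}$ is empty if $n=2$, and consists of isolated points of the contact set if $n=3$. We do not know whether it is always empty. More generally, for $n\geq3$ we leave open the $C^{1,s}$ regularity of $u$ near points with several minimizing matrices.

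For the fractional Laplacian, finer descriptions of the singular set were obtained through the extension problem by Barrios--Figalli--Ros-Oton \cite{BFR} and Garofalo--Ros-Oton \cite{GR}. Part (c) and Lemma \ref{lem:nondeg} below are inspired by the quadratic nondegeneracy in \cite{BFR}. The second order fully nonlinear case is treated by Savin--Yu \cite{SY}. Our proof adapts two ideas of Caffarelli \cite{Caf}: the improvement of semiconvexity at free boundary points, and the passage from almost positivity to positivity, used for nonlocal operators in \cite{CRS}.

Section \ref{sec:pre} collects the tools we need. Sections \ref{sec:ell} to \ref{sec:fb} prove the four theorems in the order stated.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The positive constants $c,C$ may depend on $n,s,\phi,\psi$. We set $\delta(f,x,y)=f(x+y)+f(x-y)-2f(x)$, $\SC(f)=\sup\delta(f,x,y)/|y|^2$, and
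\[
W=u-\phi,\qquad b(x)=\jb x^{1-2s},\qquad I_\xi f(x)=\int_0^\infty\frac{\delta(f,x,t\xi)}{t^{1+2s}}\,dt\quad(\xi\in\R^n).
\]
The last expression is even and $2s$-homogeneous in $\xi$. For $A\in\M$, polar coordinates give
\begin{equation}\label{eq:polar}
L_Af=\frac{c_{n,s}}2\int_{\Sp}I_{A\theta}f\,d\theta=\frac{c_{n,s}}2\int_{\Sp}\frac{I_\theta f}{|A^{-1}\theta|^{n+2s}}\,d\theta.
\end{equation}
Note that $\int_{\Sp}|A\theta|^{2s}\,d\theta$ is comparable to $\|A\|^{2s}\geq1$.

\subsection{The solution}
We take the following facts from \cite[Theorems 1.1, 1.2, 2.7 and Lemma 3.4]{JS}. The function $u$ is $C^1$, Lipschitz and semiconcave, and $\phi<u\le\bar u$. At every point the integrals $L_Au$ converge absolutely, \eqref{eq:op} holds classically, and the infimum in \eqref{eq:D} is attained. In particular, $v$ is Lipschitz and semiconvex, and $\nabla v=0$ on $\{v=0\}$. Define
\begin{gather*}
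S(x,r)=\sup_{|y|\le r}|v(x+y)-v(x)-\nabla v(x)\cdot y|,\\
q(x,r)=\frac{S(x,r)}{r^2},\qquad J(x,r)=r\int_r^\infty\frac{S(x,t)}{t^{2+2s}}\,dt.
\end{gather*}
Let $\omega(x,r)$ be the least $M\geq0$ such that $v+M|\cdot|^2/2$ is convex in $B_r(x)$. Then $S(x,r)\le Cr$ and $\omega\le C$. We omit $x$ from the notation when $x=0$.

\subsection{Uniformly elliptic operators}
Let $\M_\lambda=\{A\in\M:A\geq\lambda\Id\}$, $M^+=\sup_{\M_\lambda}L_A$ and $M^-=\inf_{\M_\lambda}L_A$. Inequalities for $M^\pm$ are understood in the viscosity sense. They are stable under uniform limits, and hold classically at points where a test function touches \cite{CS09}. We use the following results of Ros-Oton and Serra, in which $d_U=\dist(\cdot,\R^n\setminus U)$.

\begin{thm}\label{thm:RS}
Let $U\subset\R^n$ be open.
\begin{enumerate}[(1)]
\item \cite[Theorem 1.3]{RS19} Let $U$ be a Lipschitz epigraph with $0\in\partial U$. There are $\vep,\tau,C>0$, depending on $n,s,\lambda$ and the Lipschitz constant, with the following property. If $f_1,f_2\geq0$ are continuous, vanish in $B_1\setminus U$, satisfy $\int f_i/(1+|x|^{n+2s})\,dx=1$, and
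\[
M^+(a_1f_1+a_2f_2)\geq-\vep(|a_1|+|a_2|)\quad\hbox{in}~U\cap B_1\quad\hbox{for all}~a_1,a_2\in\R,
\]
then $\|f_1/f_2\|_{C^\tau(U\cap B_{1/2})}\le C$.
\item \cite[Theorem 1.5]{RS17} Let $U$ be a $C^{1,\tau}$ epigraph. If $f\in C(B_1)$ vanishes in $B_1\setminus U$, $|f|\le1$ in $\R^n$, and $M^+f\geq-1$, $M^-f\le1$ in $U\cap B_1$, then $|f|\le Cd_U^s$ in $B_{1/2}$. Here $C$ depends on $n,s,\lambda,\tau$ and the $C^{1,\tau}$ norm of the graph.
\item \cite[Proposition 2.3 and Lemma 2.7]{RS17} Every bounded $C^{1,\tau}$ domain $U$ has a \emph{barrier}: a function $\varphi\in C(\R^n)\cap C^2(U)$ with $\varphi\le1$, $cd_U^s\le\varphi\le Cd_U^s$, and $M^-\varphi\geq-1$ in $U$.
\end{enumerate}
\end{thm}

The next lemma is a form of the almost positivity principle.

\begin{lem}\label{lem:pos}
There is $N_0=N_0(n,s,\lambda)$ such that the following holds. Let $U$ be open, $\kappa>0$, and let $z\in C(\R^n)$ be bounded, with
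\begin{gather*}
z\geq-\kappa(1+|x|)^{s+1/2}~\hbox{in}~\R^n,\qquad z\geq0~\hbox{in}~B_4\setminus U,\\
M^-z\le\kappa~\hbox{in}~U\cap B_4\cap\{z<\kappa\},\qquad\int_{B_1}z^+\geq N_0\kappa.
\end{gather*}
Then $z\geq0$ in $B_2$, and $M^-z(x)>\kappa$ at every zero $x\in B_2$ of $z$. Moreover, $z\geq\kappa\varphi$ in $B_2$ for every barrier $\varphi$ of a subdomain of $U\cap B_2$.
\end{lem}

\begin{proof}
We may take $\kappa=1$. Fix a smooth $\chi\geq0$ with $\chi=0$ in $B_2$ and $\chi=12$ outside $B_3$. Let $F=z+\chi-\varphi$, where $\varphi$ is zero or a barrier. Then $F>0$ in $\overline{B_4}\setminus B_3$. Suppose that $F$ has a nonpositive minimum over $\overline{B_4}$ at a point $x$ near which $\varphi$ is $C^2$. Since $F-F(x)\geq F^+$ in $B_4$ and $F-F(x)\geq z$ outside $B_4$, we have $M^-F(x)\geq cN_0-C$. If $M^-\varphi(x)\geq-1$ and $N_0$ is large, it follows that $M^-z(x)>1$.

Take $\varphi=0$. A negative minimum would lie in $U\cap\{z<0\}$, which is now impossible. So $z+\chi\geq0$ in $B_4$, and the first two claims follow. For a barrier $\varphi$, a negative minimum must then lie in $\{\varphi>0\}\cap\{z<1\}$, which is impossible for the same reason.
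\end{proof}

\section{Proof of Theorem \ref{thm:ell}}\label{sec:ell}

We use two elementary estimates. For $0<p\le1$ we have $|\delta(\jb\cdot^{-p},x,y)|\le C\jb x^{-p}\min\{|y|^2,|y|\}$, so
\begin{equation}\label{eq:weight}
\big|I_e[\jb{\cdot/R}^{-p}]\big|\le CR^{-2s}\jb{\cdot/R}^{-p}\quad\hbox{for}~|e|=1,~R\geq1.
\end{equation}
For $0<p<1$, any $\xi\in\R^n$, and any even integrable $k\geq0$ that is nonincreasing on $(0,\infty)$,
\begin{equation}\label{eq:max}
\int_\R\jb{x+t\xi}^{-p}k(t)\,dt\le C_p\jb x^{-p}\int_\R k.
\end{equation}
Indeed, it suffices to take $|\xi|=1$ and $k=\mathbf 1_{(-R,R)}$. The case $R\le\jb x/2$ is clear, and otherwise the left side is at most $CR^{1-p}$.

\begin{lem}\label{lem:phi}
For $|e|=1$ and $x,\xi\in\R^n$,
\[
cb\le I_e\phi\le Cb\quad\hbox{and}\quad\int_\R\frac{\delta(\phi,x+t\xi,te)}{|t|^{1+2s}}\,dt\le Cb(x).
\]
\end{lem}

\begin{proof}
As $\phi$ is convex with a strict minimum at $0$, $\phi(y)\geq c|y|-C$. Hence $\delta(\phi,x,te)\geq ct$ for $t\geq C\jb x$, which gives the lower bound. The homogeneity of $\Gamma$ gives $|\nabla\phi|\le C$ and $|D^2\phi|\le C\jb x^{-1}$, so
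\begin{equation}\label{eq:dphi}
0\le\delta(\phi,x,h)\le\frac{C|h|^2}{\jb x+|h|}.
\end{equation}
The integrand in the statement is thus at most $C|t|^{-2s}$, and also at most $C|t|^{-s}\jb{x+t\xi}^{-s}$. Use the first bound for $|t|>\jb x$, and the second together with \eqref{eq:max} for $|t|\le\jb x$. The case $\xi=0$ is the upper bound for $I_e\phi$.
\end{proof}

\begin{lem}\label{lem:W}
We have $cb\le W\le Cb$ and $\delta(u,x,h)\le Cb(x)|h|^2$.
\end{lem}

\begin{proof}
By \eqref{eq:weight}, $b_R=b(\cdot/R)\geq b$ satisfies $L_{\Id}b_R\le b_R/2$ for a large $R$. At a positive maximum of $W-Nb_R$ we would have $W\le L_{\Id}u\le Cb+Nb_R/2$, which is false for large $N$. So $W\le Cb$.

For small $\vep$, Lemma \ref{lem:phi}, \eqref{eq:weight} and \eqref{eq:polar} give $\D(\phi+\vep b)\geq\vep b$, and also $\vep b\le\psi-\phi$ on $\mathcal K$. A negative minimum of $W-\vep b$ would lie in $\Omega$, and there $W=\D u\geq\D(\phi+\vep b)\geq\vep b$. So $W\geq\vep b$.

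Finally, $z=\delta(u,\cdot,h)-N|h|^2W$ tends to zero at infinity, and is nonpositive on the contact set if $N\min_{\mathcal K}(\psi-\phi)\geq\SC(\psi)$. Suppose that $z$ has a positive maximum at $x\in\Omega$, and choose $A$ with $L_Au(x)=W(x)$. Since $L_Au\geq W$ everywhere and $L_A\phi\geq cb$,
\[
0\geq L_Az(x)\geq\delta(W,x,h)-N|h|^2(W-L_A\phi)(x)\geq z(x)-\delta(\phi,x,h)+cN|h|^2b(x).
\]
By \eqref{eq:dphi} this is false for a large $N$ independent of $h$.
\end{proof}

\begin{lem}\label{lem:ell}
For $|e|=1$ we have $cb\le I_eu\le Cb$. Consequently, there is $\lambda>0$ such that all minimizing matrices, at all points, belong to $\M_\lambda$.
\end{lem}

\begin{proof}
For $|t|\le1$ we use $\delta(u,y,te)\le Cb(y)t^2$. For $|t|>1$ we use $\delta(u,y,te)\le\delta(\phi,y,te)+W(y+te)+W(y-te)$. With Lemmas \ref{lem:phi}, \ref{lem:W} and \eqref{eq:max}, this yields
\[
\int_\R\frac{\delta(u,x+t\xi,te)^+}{|t|^{1+2s}}\,dt\le Cb(x)\quad\hbox{for all}~\xi\in\R^n.
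\]
Now $\delta(u,x,y+h)+\delta(u,x,y-h)-2\delta(u,x,y)=\delta(u,x+y,h)+\delta(u,x-y,h)$. By homogeneity we get
\begin{equation}\label{eq:sc}
I_{\xi+\xi'}u+I_{\xi-\xi'}u\le2I_\xi u+C|\xi'|^{2s}b\quad\hbox{for all}~\xi,\xi'\in\R^n.
\end{equation}
Taking $\xi=0$ gives the upper bound. For the lower bound we follow \cite{CC} and test with $A=\vep^{1-n}e\otimes e+\vep(\Id-e\otimes e)$. In \eqref{eq:polar}, pair $\theta_1e+\theta'$ with $\theta_1e-\theta'$, where $\theta'\perp e$. Then \eqref{eq:sc} gives
\[
cb\le W\le L_Au\le c(n,s)\vep^{2s(1-n)}I_eu+C\vep^{2s}b,
\]
and we fix $\vep$ small. By \eqref{eq:polar}, $L_Au$ is comparable to $\|A\|^{2s}b$ for every $A\in\M$. So minimizers have bounded norm, and they have determinant one.
\end{proof}

So far, the constants depend only on $n,s,\phi,\SC(\psi)$ and a lower bound for $\min_{\mathcal K}(\psi-\phi)$. We fix this $\lambda$ from now on. The functions $W-L_A\psi$, $A\in\M_\lambda$, are uniformly Lipschitz, and $L_Av+W-L_A\psi=W-L_Au\le0$. Hence, if $x\in\Omega$ and $A$ is a minimizer at $x$,
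\begin{equation}\label{eq:star}
L_Au(x)=W(x)\quad\hbox{and}\quad L_Av(y)\le L_Av(x)+C|y-x|\quad\hbox{for all}~y\in\R^n.
\end{equation}

\begin{lem}\label{lem:touch}
For $x_0\in\overline\Omega$ and $r>0$,
\[
\int_{B_r}\frac{\delta(v,x_0,y)^+}{|y|^{n+2s}}\,dy\le C\bigg(J(x_0,r)+r+\int_{B_{2r}}\frac{\delta(v,x_0,y)^-}{|y|^{n+2s}}\,dy\bigg).
\]
\end{lem}

\begin{proof}
Let $x_0=0$ and let $\ell$ be the tangent plane of $v$ at $0$. We may assume $S(4r)>0$. Set $f=v-\ell$ if $B_r\subset\Omega$, and $f=v$ otherwise. In the second case $\ell\geq-S(4r)$ in $B_{4r}$ and $\ell\le S(4r)$ somewhere in $B_r$. So in both cases $|f|\le C_0S(4r)$ in $B_{4r}$.

Pick $x_1\in\Omega\cap B_{r/2}$ and let $x$ maximize $f-9C_0q(4r)|4(\cdot-x_1)|^2$ over $\overline{B_{4r}}$. Then $x\in B_r$ and $f(x)\geq f(x_1)$, so $x\in\Omega$ in both cases. Also $\delta(v,x,y)\le Cq(4r)|y|^2$ for $|y|\le2r$.

Apply \eqref{eq:star} at $x$ with $y=0$. Split the kernel $K$ of $L_A$ as $K_1+K_2$, where $K_1=\chi(\cdot/r)K$ and $\chi$ is a smooth radial cutoff between $B_1$ and $B_2$. We obtain
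\[
\int\delta(v,0,y)K_1\,dy\le Cr^{-2s}S(4r)+Cr+\int\big(\delta(v-\ell,x,y)-\delta(v-\ell,0,y)\big)K_2\,dy.
\]
Since $|K_2(y-x)-K_2(y)|\le Cr(r+|y|)^{-n-2s-1}$ and $\int K_2\le Cr^{-2s}$, the right side is at most $C(J(r)+r)$.
\end{proof}

\begin{lem}\label{lem:decay}
There is $\gamma\in(0,2-2s)$ such that, for all $x\in\R^n$ and $0<\rho\le r$,
\[
S(x,\rho)\le C(\rho/r)^{2s+\gamma}\big(r^{2s}J(x,r)+r^2\big).
\]
\end{lem}

\begin{proof}
This is a hole-filling argument. Let first $x=0\in\overline\Omega$. For a suitable $C$, the function $v-\ell+C|y|^2$ is convex and nonnegative. The mean value inequality gives $S(t)\le Ct^{-n}\int_{B_{2t}}\delta(v,0,y)^+dy+Ct^2$. By Lemma \ref{lem:touch},
\[
H(r):=\int_0^r\frac{S(t)}{t^{1+2s}}\,dt+J(r)\le C_0\big(J(r)+r^{2-2s}\big)
\]
for $r\le1$, and then for all $r$ because $H$ is bounded. Since $rH'=J$, for $\gamma<\min\{1/C_0,2-2s\}$ we have $(r^{-\gamma}H)'\geq-r^{1-2s-\gamma}$. Integrate this from $\rho$ to $r$ and use $S(\rho)\le C\rho^{2s}H(\rho)$.

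If $x\notin\overline\Omega$ and $S(x,\rho)>0$, there is $p\in\partial\Omega\cap B_\rho(x)$. Then $S(x,\rho)\le S(p,2\rho)$ and $J(p,2r)\le CJ(x,r)$, so the estimate at $p$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Combine Lemmas \ref{lem:W} and \ref{lem:ell} with Lemma \ref{lem:decay} for $r=1$.
\end{proof}

It follows that $L_Au(x)$ is continuous in $(A,x)$. Therefore \eqref{eq:star} holds for all $x\in\overline\Omega$.

\section{Proof of Theorem \ref{thm:liou}}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
Fix an orthonormal basis $e,\nu$ and $h>0$, and let $f=w(\cdot+he)-w$. By convexity, $f$ is nondecreasing in the direction $e$ and $|f|\le C\jb x^{s+\alpha}$. By \eqref{eq:bell}, for all $x$,
\begin{equation}\label{eq:two}
L_{K_{x+he}}f(x)\geq0\geq L_{K_x}f(x).
\end{equation}
We will show that $f$ is constant in the direction $e$. Since $e$ and $h$ are arbitrary, $w$ is then affine.

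Suppose not. Let $\beta=s+2\alpha<1$. Then $f(x_0)-f(y_0)>N|x_0-y_0|^\beta$ for some $N>0$ and some pair with $x_0-y_0\in\R e$. Let $\chi_R(x)=(R^2+|x|^2)^{\beta/2}-R^\beta$. For a small $\vep=\vep(s,\Lambda)$, consider
\[
\Phi(x,y)=f(x)-f(y)-N\big((x-y)\cdot e\big)_+^\beta-\vep N\big(\chi_R(x)+\chi_R(y)\big),\qquad x-y\in\R e.
\]
We have $\chi_R\to0$ pointwise as $R\to\infty$, and $\chi_R\geq c|x|^\beta$ outside $B_R$. So for large $R$, $\Phi$ attains a positive maximum at some $(x,y)\in B_R\times B_R$. By the monotonicity of $f$, $x-y=re$ with $0<r\le2R$.

In the coordinates $t(\nu+ae)$, an even homogeneous kernel gives
\[
L_Kf=\int_\R I_{\nu+ae}f\;K(\nu+ae)\,da.
\]
Let $k_1$ and $k_2$ be the probability densities on $\R$ proportional to $K_{x+he}(\nu+ae)$ and $K_y(\nu+ae)$. Both are comparable to $(1+|a|)^{-2-2s}$. Put $\Psi=\Phi(x,y)-\Phi\geq0$ and
\[
\mathcal I=\iiint_{\R^3}\Psi\big(x+t(\nu+a_1e),\,y+t(\nu+a_2e)\big)\,k_1(a_1)k_2(a_2)\,\frac{da_1\,da_2\,dt}{|t|^{1+2s}}.
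\]
The two arguments of $\Psi$ differ by $(r+t(a_1-a_2))e$, so $\mathcal I$ is well defined. Below, $c_0$ and $C$ depend only on $s$ and $\Lambda$.

Pairing $t$ with $-t$ turns the integrand into a sum of second differences. Those of $f$ contribute a nonpositive amount by \eqref{eq:two}. Those of $\chi_R$ contribute at most $C\vep NR^{\beta-2s}\le C\vep Nr^{\beta-2s}$. The remaining term is
\[
N\mu_\beta r^{\beta-2s}\iint|a_1-a_2|^{2s}k_1k_2,\qquad\mu_\beta=\int_0^\infty\frac{(1+t)^\beta+(1-t)_+^\beta-2}{t^{1+2s}}\,dt.
\]
Thus $\mathcal I\le C(\vep+|\mu_\beta|)Nr^{\beta-2s}$. Since $t_+^s$ is $s$-harmonic in $(0,\infty)$, $\mu_\beta\to0$ as $\alpha\to0$.

On the other hand, $f$ cancels when $\Psi$ is symmetrized:
\[
\Psi(p,p')+\Psi(p',p)\geq N|p-p'|^\beta\quad\hbox{whenever}~p-p'\in\R e.
\]
Restrict $\mathcal I$ to $t\in[r,2r]$, $a_1+r/t\in[0,1]$ and $a_2\in[0,1]$. For each such $t$, both arguments of $\Psi$ range over the same segment $y+t\nu+[0,t]e$, and $k_1k_2$ is bounded below. Hence $\mathcal I\geq c_0Nr^{\beta-2s}$. This is a contradiction if $\vep$ and $\alpha$ are small.
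\end{proof}

\begin{rem}\label{rem:linear}
Suppose that $w$ is convex in $\R^n$, $|w|\le C\jb x^\beta$ with $\beta<2$, and \eqref{eq:bell} holds with a single operator $L_A$ for all $x$ and $h$. Then $w$ is affine. Indeed, as in \eqref{eq:two}, $L_A[w(\cdot+h)-w]=0$. These differences grow sublinearly, so they are constant by \cite{Fall}.
\end{rem}

\section{Proof of Theorem \ref{thm:opt}}

We begin with a monotonicity formula. Let $k(t)=t^{2-2s}-(t^2-1)_+^{1-s}$, which is comparable to $\min\{t^{2-2s},t^{-2s}\}$, and set
\[
m_f(r)=\int_{\R^n}\frac{\delta(f,0,y)}{|y|^{n+2}}\,k(|y|/r)\,dy.
\]

\begin{lem}\label{lem:mono}
Let $f\in C^{1,2s-1+\gamma}_{\rm loc}(\R^n)$ be Lipschitz, with $L_{\Id}f(x)\le L_{\Id}f(0)+\kappa|x|$ in $\R^n$. Then $m_f(r)\le m_f(\rho)+C(n,s)\kappa r^{2s-1}$ for $0<\rho\le r$.
\end{lem}

\begin{proof}
The function $F(r)=\int_{|y|>r}\delta(f,0,y)|y|^{-n}(|y|^2-r^2)^{-s}\,dy$ is continuous on $[0,\infty)$. The Poisson--Green representation of $f(0)$ in $B_r$ (see \cite{Buc}) reads
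\[
F(r)=\int_{B_1}\mathcal G(y)\,(L_{\Id}f)(ry)\,dy,
\]
where $\mathcal G\geq0$ is a multiple of the Green function of $B_1$ with pole at $0$. Hence $F(r)\le F(0)+C\kappa r$. Differentiating under the integral sign, we find $m_f'(r)=(2-2s)r^{2s-3}(F(r)-F(0))\le C\kappa r^{2s-2}$.
\end{proof}

\begin{lem}\label{lem:nondeg}
For $x_0\in\partial\Omega$ and $0<\rho\le r\le1$,
\[
q(x_0,r)\le C\big(q(x_0,\rho)+\omega(x_0,2\sqrt r)+r^{s-1/2}\big).
\]
\end{lem}

\begin{proof}
Let $x_0=0$, let $A$ be a minimizer at $0$, and put $m=m_{v\circ A}$ and $E(r)=\omega(2\sqrt r)+r^{s-1/2}$. Recall that $v\geq0=v(0)$. For $\rho\le t$ we have
\begin{gather}
m(t)\le m(\rho)+Ct^{2s-1},\qquad q(t)\le Cm(t)+C\omega(2t),\label{eq:m1}\\
m(\rho)\le C\int_\rho^\infty q(t)(\rho/t)^{2s-1}\,\frac{dt}t+C\rho^{2s-1}.\label{eq:m2}
\end{gather}
The first inequality follows from \eqref{eq:star} and Lemma \ref{lem:mono}. The second is the mean value inequality for $v+\omega(2t)|y|^2/2$. For the third, estimate the part of $m(\rho)$ coming from $B_\rho$ by Lemma \ref{lem:touch}, where now $\delta^-=0$, and the rest by $v(y)\le S(|y|)$.

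By \eqref{eq:m1}, $q(t)\le C(m(\rho)+E(\rho))$ for $\rho\le t\le\sqrt\rho$. For $t\geq\sqrt\rho$ we have $q(t)\le C(m(\rho)+1)$. For $\theta\rho\le t\le\rho$ we have $q(t)\le\theta^{-2}q(\rho)$. Applying \eqref{eq:m2} at radius $\theta\rho$, we get
\[
m(\rho)\le m(\theta\rho)+C\rho^{2s-1}\le C\theta^{-2}q(\rho)+C\theta^{2s-1}m(\rho)+CE(\rho).
\]
For a small fixed $\theta$ this gives $m(\rho)\le C(q(\rho)+E(\rho))$. Now use \eqref{eq:m1} with $t=r$.
\end{proof}

\begin{defn}\label{def:adm}
Let $x_k\in\R^n$, $r_k\to0$, $q_k=q(x_k,r_k)$ and $1<\beta\le2$. The sequence $(x_k,r_k)$ is \emph{admissible with exponent $\beta$} if $\liminf q_k>0$,
\[
\omega(x_k,t_k)/q_k\to0~\hbox{whenever}~t_k\to0,\qquad S(x_k,Rr_k)\le CR^\beta S(x_k,r_k)~\hbox{for}~R\geq1.
\]
We set $\Omega_k=(\Omega-x_k)/r_k$ and
\[
v_k(x)=\frac{v(x_k+r_kx)-v(x_k)-r_k\nabla v(x_k)\cdot x}{S(x_k,r_k)}.
\]
The sequence is \emph{thick} if some fixed ball is disjoint from infinitely many $\Omega_k$, and \emph{thin} otherwise.
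\end{defn}

\begin{rem}\label{rem:select}
Let $1<\beta<2$ and suppose that $\sup_rr^{-\beta}S(x_k,r)>k$. Let $r_k$ be the largest radius with $S(x_k,r_k)=kr_k^\beta$. Then $r_k\to0$ and $q_k\to\infty$, and $(x_k,r_k)$ is admissible with exponent $\beta$. This way of choosing the scale follows \cite{FRS}.
\end{rem}

\begin{lem}\label{lem:blow}
Along a subsequence of an admissible sequence, $v_k\to w$ in $C^{1,2s-1+\gamma/2}_{\rm loc}(\R^n)$. The blow-up $w$ is convex, nonnegative and not affine, and $w\le C\jb x^\beta$. If the sequence is thin, then for every $p\in\R^n$ there is $A\in\M_\lambda$ with
\begin{equation}\label{eq:limit}
L_A[w(\cdot+h)-w](p)\le0\quad\hbox{for all}~h\in\R^n.
\end{equation}
If in addition $x_k\to x_0$, then $A$ can be taken to be a minimizer at $x_0$.
\end{lem}

\begin{proof}
The $v_k$ are uniformly semiconvex and $|v_k|\le C\jb x^\beta$, so $|\nabla v_k|\le C\jb x$. Lemma \ref{lem:decay} with $r=r_k$ then bounds $v_k$ in $C^{1,2s-1+\gamma}_{\rm loc}$. Any limit is convex by the condition on $\omega$, and satisfies $w(0)=|\nabla w(0)|=0$ and $\sup_{B_1}w=1$. By \eqref{eq:star}, if $p_k\in\Omega_k$ and $A_k$ is a minimizer at $x_k+r_kp_k$, then
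\begin{equation}\label{eq:vk}
L_{A_k}[v_k(\cdot+h)-v_k](p_k)\le Cr_k^{2s-1}|h|\quad\hbox{for all}~h.
\end{equation}
In the thin case we can take $p_k\to p$, and $A_k\to A$ along a subsequence. The differences in \eqref{eq:vk} grow at most linearly and $2s>1$, so dominated convergence gives \eqref{eq:limit}. The last claim follows from the continuity of $L_Au(x)$.
\end{proof}

The next proposition follows the scheme of \cite{CRS}. Thanks to Lemma \ref{lem:nondeg}, it needs no classification of blow-ups and allows quadratic growth.

\begin{prop}\label{prop:thick}
Let $(x_k,r_k)$ be a thick admissible sequence with $x_k\in\partial\Omega$. Then there is $C$ such that, for infinitely many $k$, the point $x_k$ is regular and
\[
S(x_k,tr_k)\le Ct^{1+s}S(x_k,r_k)\quad\hbox{for}~0<t\le1.
\]
\end{prop}

\begin{proof}
Pass to a subsequence with $v_k=0$ on a fixed ball $B_{2\eta}(p)$ and $v_k\to w$. Constants may depend on $p$ and $\eta$. If $|x|\le\eta$ and $|e+p|\le\eta$, then $w(x-e)=0$, so $e\cdot\nabla w(x)\geq0$ by convexity. Hence, for $e\in\mathcal E=B_{\eta/2}(-p)$,
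\[
e\cdot\nabla w(x)\geq\frac\eta2|\nabla w(x)|\geq\frac{\eta\,w(x)}{2|x|}\quad\hbox{in}~B_\eta.
\]
Lemma \ref{lem:nondeg} gives $\sup_{B_\rho}w\geq c\rho^2$ for $\rho\le1$. By convexity, the mean of $w$ over $B_\rho$ is also at least $c\rho^2$.

For $\rho<\eta$ and $e\in\mathcal E$, let $f_e(x)=\rho^{-1}e\cdot\nabla v_k(\rho x)$ and $U=\Omega_k/\rho$. For large $k$ we have $\int_{B_1}f_e^+\geq c_1$, with $c_1$ independent of $\rho$. We also have $f_e\geq-o(1)$ in $B_{\eta/\rho}$ as $k\to\infty$, and $|f_e|\le C|x|\le C\rho^{s-1/2}|x|^{s+1/2}$ outside this ball. Dividing \eqref{eq:vk} by $|h|$ and letting $h\to0$ gives
\[
M^-(\xi\cdot\nabla v_k)\le Cr_k^{2s-1}|\xi|\quad\hbox{in}~\Omega_k\quad\hbox{for all}~\xi\in\R^n.
\]
Given $0<\kappa\le c_1/N_0$, we can therefore fix $\rho$ so that Lemma \ref{lem:pos} applies to every $f_e$, $e\in\mathcal E$, for all large $k$. We get $f_e\geq0$ in $B_2$ and $f_e>0$ in $U\cap B_2$. Thus $U$ coincides in $B_2$ with a Lipschitz epigraph in the direction $e_0=-p$, whose Lipschitz constant depends only on $p$ and $\eta$.

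Replacing $f_e$ by $f_e^+$ changes $L_Af_e$ in $B_1$ by at most $C\kappa$. If $\kappa$ is small, Theorem \ref{thm:RS}(1) applies to $f_e^+$ and $f_{e_0}^+$ after normalization. It bounds $f_e/f_{e_0}$ in $C^\tau(U\cap B_{1/2})$, uniformly in $k$. As $\mathcal E$ spans $\R^n$, the positive level sets of $v_k$ are uniformly $C^{1,\tau}$ graphs in a fixed neighborhood of $0$. So is their limit $\partial\Omega_k$.

Theorem \ref{thm:RS}(2), applied in a smaller ball to $f_e$ truncated outside $B_2$, gives $|f_e|\le Cd_U^s$ near $0$, uniformly in $k$. This proves the estimate for $S$. Finally, Lemma \ref{lem:pos}, with the barrier of a subdomain that agrees with $U$ near $0$, gives $f_{e_0}\geq cd_U^s$ near $0$. Integrating in the direction $e_0$ shows that $x_k$ is regular.
\end{proof}

\begin{lem}\label{lem:unique}
The function $\bar u$ is convex. Let $\mathcal K\subset B_{R_0}$ and $\vep=\max(\bar u-\psi)^+$. Then the minimizer for $u$ at $x$ is unique if $\vep\jb x^{2s-2}\le c$, where $c$ depends only on $n,s,\phi,R_0,\SC(\psi)$ and a lower bound for $\min_{\mathcal K}(\psi-\phi)$.
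\end{lem}

\begin{proof}
Section \ref{sec:ell} applies to $\bar u$, by taking an obstacle that lies above it. For convexity we use a maximum principle in the manner of Korevaar \cite{Kor}. Let $\bar W=\bar u-\phi$ and $z(x,h)=\delta(\bar u,x,h)\geq\delta(\phi,x,h)-2\bar W(x)$. If $z$ is somewhere negative, it attains a negative minimum at some $(x,h)$. Let $A_\pm$ be minimizers for $\bar u$ at $x\pm h$, and let $A=(A_++A_-)/2$ and $B=(A_+-A_-)/2$. Since $\det A\geq1$, the integral in \eqref{eq:D} satisfies $L_A\bar u\geq(\det A)^{2s/n}\bar W\geq\bar W$. Integrating $z(x+Ay,h+By)-z(x,h)\geq0$ against $|y|^{-n-2s}$ gives
\[
0\le L_{A_+}\bar u(x+h)+L_{A_-}\bar u(x-h)-2L_A\bar u(x)\le\delta(\bar W,x,h)\le z(x,h)<0.
\]
So $\bar u$ is convex.

Fix $x$, and let $F(A)=L_Au(x)/b(x)$ and $\bar F(A)=L_A\bar u(x)/b(x)$. By \eqref{eq:D}, $\bar F$ is convex on positive matrices. If $\bar A$ minimizes it over $\M$, then for $A\in\M_{\lambda/2}$,
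\begin{equation}\label{eq:quad}
\bar F(A)-\bar F(\bar A)\geq2\Big(\det\big(\tfrac{A+\bar A}2\big)^{2s/n}-1\Big)\bar F(\bar A)\geq c|A-\bar A|^2.
\end{equation}
Next, $M^+(\bar u-u)\geq\bar u-u$ in $\Omega$, and $\bar u-u\le\vep$ on the contact set. Comparison with $\vep\jb{R_0}\jb{\cdot/R}^{-1}$, using \eqref{eq:weight}, gives $\bar u-u\le C\vep\jb\cdot^{-1}$. Thus $\eta=(\bar u-u)(x)/b(x)\le C\vep\jb x^{2s-2}$ is small.

Since $\bar u$ is convex and $u\le\bar u$, Lemma \ref{lem:W} gives $\delta(u-\bar u,x,h)\le Cb(x)\min\{|h|^2,\eta\}$. So $I_\theta(u-\bar u)(x)\le C\eta^{1-s}b(x)$ for $|\theta|=1$. On the other hand, $L_{\bar A}(u-\bar u)(x)\geq-\eta b(x)$. By \eqref{eq:polar},
\[
\int_{\Sp}|I_\theta(u-\bar u)(x)|\,d\theta\le C\eta^{1-s}b(x).
\]
By \eqref{eq:polar} again, $\|F-\bar F\|_{C^2(\M_{\lambda/2})}\le C\eta^{1-s}$ and $\|\bar F\|_{C^3(\M_{\lambda/2})}\le C$. In view of \eqref{eq:quad}, all minimizers of $F$ lie in a small coordinate ball around $\bar A$ in which $F$ is strictly convex.
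\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The last two assertions of (2) follow from Lemma \ref{lem:unique}, since $\psi-\phi\geq\inf_{B_{R_0}}(\bar u-\phi)-\vep$ on $\mathcal K$. It remains to bound $\Theta(x)=\sup_rr^{-1-s}S(x,r)$, in all of $\R^2$ in case (1), and near a point $x_0$ with a unique minimizer in case (2). In case (2), all sequences $x_k$ below tend to $x_0$. By Lemma \ref{lem:blow}, together with Theorem \ref{thm:liou} in case (1) and Remark \ref{rem:linear} in case (2), no admissible sequence with exponent $1+s$ is thin.

Suppose that $\Theta(x_k)>k^2$ with $x_k\in\partial\Omega$. Choose $r_k$ as in Remark \ref{rem:select} with $\beta=1+s$. The sequence is thick, so Proposition \ref{prop:thick} gives $\Theta(x_k)\le Ck$ for infinitely many $k$. This contradiction bounds $\Theta$ on the free boundary.

Now suppose that $\Theta(x_k)>k$ for arbitrary points $x_k$, and choose $r_k$ in the same way. If, along a subsequence, there are $p_k\in\partial\Omega$ with $|x_k-p_k|\le Rr_k$, then semiconvexity gives
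\[
kr_k^{1+s}=S(x_k,r_k)\le CS(p_k,(R+2)r_k)+Cr_k^2\le C_Rr_k^{1+s},
\]
which is absurd. So $\dist(x_k,\partial\Omega)/r_k\to\infty$. Since $S(x_k,r_k)>0$, we have $x_k\in\Omega$ for large $k$. The sequence is then thin, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:fb}}\label{sec:fb}

Let $x_0=0\in\partial\Omega$. For $0<|h|\le1$, define
\[
z_h(x)=\frac{\delta(v,x,h)}{|h|^2}\quad\hbox{and}\quad\zeta_h(x)=\frac{\delta(\psi,0,h)-\delta(u,x,h)}{|h|^2}.
\]
The first function is nonnegative on the contact set. The second satisfies a better equation, as $\psi$ is only $C^{2,1}$. Precisely, there is $C_1$ such that
\begin{gather}
|\zeta_h-z_h|\le C_1|x|\quad\hbox{and}\quad\zeta_h\geq-C_1\quad\hbox{in}~\R^n,\label{eq:z1}\\
M^-\zeta_h\le\zeta_h+C_1\quad\hbox{and}\quad M^-z_h\le z_h+C_1|h|^{1-2s}\quad\hbox{pointwise in}~\overline\Omega.\label{eq:z2}
\end{gather}
To see \eqref{eq:z2}, let $A$ be a minimizer at $x\in\overline\Omega$. Then $L_A[\delta(u,\cdot,h)](x)\geq\delta(W,x,h)$. Moreover $|L_A\delta(\psi,\cdot,h)|\le C|h|^{3-2s}$, because $|\delta(\delta(\psi,\cdot,h),x,y)|\le C|h||y|\min\{|h|,|y|\}$.

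\begin{lem}\label{lem:adm}
If $0$ is not flat, then $(0,r_k)$ is admissible with exponent $2$ for every sequence $r_k\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nondeg}, $q(r)\le C(q(\rho)+1)$ for $\rho\le r$. If $q$ is unbounded, then $q(r)\to\infty$ as $r\to0$ and we are done. Suppose that $q$ is bounded. We claim that $\mu=\omega(0^+)$ vanishes. Then Lemma \ref{lem:nondeg} gives $\liminf q\geq c\limsup q>0$, which suffices.

Assume $\mu>0$. Let $r$ be small and $0<|h|\le r/4$, and choose an integer $j$ with $r/4\le j|h|\le r/2$. Since $0\le v\le C|x|^2$, there is $\theta\in(0,1/2)$, independent of $r$ and $h$, such that
\[
\sum_{|i|<j}\frac{j-|i|}{j^2}\,z_h(x+ih)=z_{jh}(x)\geq-\frac\mu4\quad\hbox{for}~x\in B_{\theta r}.
\]
The sum is a convex combination. Let $\kappa=\mu\min\{1/4,|B_\theta|/(2N_0)\}$ and $z(x)=\zeta_h(rx)+\mu-\kappa/2$. Integrating over $B_{\theta r}$ gives $\int_{B_1}z^+\geq|B_\theta|\mu/2\geq N_0\kappa$ for small $r$.

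By the definition of $\mu$ and \eqref{eq:z1}, $z\geq-\kappa$ in $B_{r_0/r}$ for a fixed $r_0$, and $z\geq-C$ everywhere. With \eqref{eq:z1} and \eqref{eq:z2}, all hypotheses of Lemma \ref{lem:pos} hold for $U=\Omega/r$ once $r$ is small. So $z_h\geq-\mu+\kappa/4$ in $B_r$ for all $|h|\le r/4$. Then $\omega(r)<\mu$, a contradiction.
\end{proof}

The main step is to carry the strict convexity of one blow-up down to all smaller scales.

\begin{prop}\label{prop:inv}
Suppose that $0$ is neither flat nor regular, and let $w$ be a blow-up along a sequence $(0,r_k)$. Then $w$ is invariant under translations in $T(0)$.
\end{prop}

\begin{proof}
Let $e=\lim y_j/|y_j|$ for contact points $y_j\to0$, and suppose that $w$ is not invariant in the direction $e$. For $D,\rho>0$, consider the property
\begin{equation}\label{eq:H}
\zeta_h\geq-D\max\{\rho,|x|\}\quad\hbox{in}~\R^n\qquad\hbox{and}\qquad\int_{B_1}\zeta_h^+(\rho x)\,dx\geq3N_0D\rho.
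\end{equation}

\noindent\textit{-- Step 1.} There is an open cone $\mathcal C\ni e$, and there are pairs $(D,\rho_0)$ with $D$ arbitrarily large and $\rho_0$ arbitrarily small, such that \eqref{eq:H} holds at $\rho_0$ for all small $h\in\mathcal C$.

As $w\geq0$, the nonnegative measure $\partial_{ee}w$ is not zero. Choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\int w\,\partial_{ee}\chi>0$. By continuity, there are $c_0,h_0\in(0,1)$ and an open cone $\mathcal C\ni e$ such that, for large $k$,
\[
\int\chi\,\delta(v_k,\cdot,h')=\int v_k\,\delta(\chi,\cdot,h')\geq c_0|h'|^2\quad\hbox{for}~h'\in\mathcal C\cap B_{h_0}.
\]
Let $\rho_0=Rr_k$ and $h\in\mathcal C\cap B_{h_0r_k}$. By \eqref{eq:z1}, $\int_{B_1}\zeta_h^+(\rho_0x)\,dx\geq c_1q_k$, with $c_1$ independent of $k$ and $h$. Set $D=c_1q_k/(3N_0\rho_0)$. In $B_{\sqrt{r_k}}$ we have $\zeta_h\geq-\omega(2\sqrt{r_k})-C_1\sqrt{r_k}\geq-D\rho_0$ for large $k$, by admissibility. Outside this ball, $\zeta_h\geq-C_1\geq-D|x|$, because $D\sqrt{r_k}\to\infty$.

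\smallskip
\noindent\textit{-- Step 2.} There is $Q=Q(n,s,\lambda)\geq2$ such that, for $D$ large and $\rho$ small, \eqref{eq:H} at $\rho$ implies \eqref{eq:H} at $\rho/Q$.

Let $y$ maximize $v$ over $\overline{B_{\rho/(2Q)}}$. If $|x-y|\le\rho$ and $\nabla v(y)\cdot(x-y)\geq0$, then
\[
v(x)\geq\frac{\rho^2}{4Q^2}\,q\Big(\frac\rho{2Q}\Big)-\frac{\rho^2}2\,\omega(2\rho).
\]
By Lemma \ref{lem:adm} this is positive for small $\rho$. So $U=\Omega/\rho$ contains a ball of radius $1/2$ whose boundary meets $\overline{B_{1/(2Q)}}$. The barrier $\varphi$ of this ball satisfies $\int_{B_1}\varphi(x/Q)\,dx\geq c_2Q^{-s}$, with $c_2=c_2(n,s,\lambda)$.

By \eqref{eq:z1}--\eqref{eq:H}, Lemma \ref{lem:pos} applies to $\zeta_h(\rho\,\cdot)+4C_1\rho$ with $\kappa=2D\rho$. Hence
\[
\zeta_h(\rho x)\geq2D\rho\,\varphi(x)-4C_1\rho\quad\hbox{in}~B_2.
\]
Fix $Q$ with $c_2Q^{1-s}\geq2N_0$. If $D$ is large in terms of $C_1$ and $Q$, both parts of \eqref{eq:H} at $\rho/Q$ follow.

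\smallskip
\noindent\textit{-- Step 3.} Fix $(D,\rho_0)$ as in Step 1, with $D$ large and $\rho_0$ small. For each small $h\in\mathcal C$, iterating Step 2 gives \eqref{eq:H} at a radius with $\rho/Q<|h|\le\rho$. By \eqref{eq:z2}, the function $z=z_h(\rho\,\cdot)$ satisfies $M^-z\le\rho^{2s}z+C_1Q\rho$ at every point of $\overline U$. So Lemma \ref{lem:pos} applies to $z$ with $\kappa=2D\rho$, and shows that $z>0$ in $\overline U\cap B_2$. Evaluating at $h/\rho$, we find for all small $h\in\mathcal C$ that
\[
h\in\overline\Omega\quad\Longrightarrow\quad v(2h)>2v(h)\geq0.
\]
In other words, if $2h$ is a contact point, then $h$ is an interior point of the contact set. Taking $2h=y_j$ with $j$ large, we get a ball $B\subset\mathcal C\cap\{v=0\}$ close to the origin. By induction, $2^{-i}B\subset\{v=0\}$ for all $i\geq0$. The admissible sequence $(0,2^{-i})$ is therefore thick, and $0$ is regular by Proposition \ref{prop:thick}. This is a contradiction.
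\end{proof}

\begin{lem}\label{lem:flat}
If $0$ is flat and $A$ is a minimizer at $0$, then $\tr(A^2D^2\psi(0))\le\sup_{\R^n}\tr(A^2D^2\phi)$.
\end{lem}

\begin{proof}
After composing with $A$, we may assume $A=\Id$. The function $g=L_{\Id}u-W\geq0$ is bounded and H\"older continuous, and $g(0)=0$. Since $u-L_{\Id}u=\phi-g$ and $W$ is bounded, $u=G*(\phi-g)$, where $G$ is the kernel of $(1+(-\Delta)^s)^{-1}$. In terms of the kernels $G_t>0$ of $(t-\Delta)^{-1}$,
\[
G=\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s\,G_t}{t^{2s}+2t^s\cos\pi s+1}\,dt.
\]
So $G$ is a probability density, $|x|G$ and $\nabla G$ are integrable because $s>1/2$, and $\Delta G\geq0$ away from the origin.

Let $0\le\chi_j\le1$ be smooth, supported in $B_{1/j}$ and equal to $1$ near $0$, and let $f_j=G*(\chi_jg)$. Then $\kappa_j=\|f_j\|_{C^1(\R^n)}\to0$, and $L_{\Id}f_j=f_j-\chi_jg\le L_{\Id}f_j(0)+\kappa_j|x|$. Since $k(t)=t^{2-2s}$ for $t\le1$, we have $|m_{f_j}(1)|\le C|L_{\Id}f_j(0)|+C\kappa_j\le C\kappa_j$. Lemma \ref{lem:mono} gives $m_{f_j}(\rho)\geq-C\kappa_j$ for $\rho\le1$.

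On the other hand, $f_j=G*\phi-u-G*((1-\chi_j)g)$. The last convolution is smooth and subharmonic near $0$, and $u=\psi+o(|x|^2)$. So $f_j$ has a second order expansion at $0$, and dominated convergence gives $m_{f_j}(0^+)\le c(n,s)(\sup\Delta\phi-\Delta\psi(0))$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
The three types exclude each other. Suppose that $0$ is neither flat nor regular. By Lemma \ref{lem:adm}, $\liminf q>0$ and blow-ups exist. They are not constant, so $T(0)\ne\R^n$ by Proposition \ref{prop:inv}. Thus $0$ is singular.

(a) Fix a countable dense family of $j$-dimensional subspaces. For each $x\in\Sigma_j$ there are a subspace $P$ in the family and an integer $i$ such that $\dist(y-x,P)\le|y-x|/2$ for all contact points $y\in B_{1/i}(x)$. Divide the points with given $(P,i)$ into countably many pieces of diameter less than $1/i$. Each piece lies in a Lipschitz graph over $P$.

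(b) Suppose that $r^{-\beta}S(r)$ is unbounded for some $\beta\in(1,2)$, and choose $r_k$ as in Remark \ref{rem:select}. The sequence $(0,r_k)$ is thin by Proposition \ref{prop:thick}. So its blow-up $w\le C\jb x^\beta$ satisfies \eqref{eq:limit} everywhere, is not affine, and is invariant along $T(0)$.

If $\dim T(0)=n-1$, every $L_A$ acts on the differences of $w$ as a positive multiple of $L_{\Id}$. This contradicts Remark \ref{rem:linear}. If $\dim T(0)\geq n-2$, then $w$ depends on two variables. Integrating the kernels of the $L_A$ in the other variables gives even homogeneous kernels on $\R^2$, with $\Lambda=\Lambda(n,s,\lambda)$. For $\beta=1+s+\alpha$, this contradicts Theorem \ref{thm:liou}.

(c) This follows from Lemma \ref{lem:flat}.
\end{proof}

\begin{rem}\label{rem:sharp}
Regular points occur for every $n$, $s$ and $\phi$. Take $\psi=\bar u(0)/2+N(\jb x-1)$ with $N$ large. Then $\psi>\phi$, $\mathcal K\subset B_1$ and $D^2\psi>\SC(\phi)\Id$ in $B_1$, so there are no flat points. The contact set has nonempty interior, since otherwise \eqref{eq:star} would hold everywhere and $u=\bar u$, whereas $\psi(0)<\bar u(0)$. A largest ball in the contact set touches $\partial\Omega$ at a point $x_0$ with $T(x_0)=\R^n$. This point is regular, and $u$ is not $C^{1,s'}$ near it for any $s'>s$.
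\end{rem}

\end{document}
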